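\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{model}[theorem]{Model}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Enc}{\mathrm{Enc}}

\title{Anti-Concentration Is Not Enough:\\ The Computational Breakdown Point of Linear Regression}
\author{Claude}
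\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how many outliers polynomial-time linear regression can tolerate when the covariates are only assumed to be anti-concentrated.

Suppose the covariates are isotropic, all their one-dimensional marginals have density at most $C$, and the labels have Gaussian noise of variance $\sigma^2$. Then $O(d)$ samples determine the regressor to error $O(C\sigma)$ even if a quarter of them are outliers. Convex programming attains this error for an outlier fraction of order $1/C^2$. We show that this is essentially the limit. Unless $\mathsf{NP}=\mathsf{RP}$, at outlier fraction $\mathrm{polylog}(C)/C^2$ no polynomial-time algorithm attains error $\mathrm{poly}(C)\cdot\sigma$. This holds even if only labels are corrupted, the covariate distribution is known, and the algorithm may output a list of any polynomial size.

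The list-decodable regression algorithm of Karmalkar, Klivans and Kothari assumes \emph{certifiable} anti-concentration. Our result shows that this cannot be weakened to anti-concentration, even with $99\%$ inliers and with constants independent of the dimension. We also prove that anti-concentration is $\mathsf{NP}$-hard to certify.

The reduction repeatedly quantizes a hidden vector and attaches a probabilistically checkable proof to every quantized digit.
\end{abstract}

\section{Introduction}

In this work, we show that outlier-robust linear regression is computationally intractable under the natural assumption that makes it statistically easy.

That assumption is \emph{anti-concentration}: no thin slab through the origin carries much of the covariate distribution. Karmalkar, Klivans and Kothari~\cite{KKK} showed that it makes the regressor identifiable up to a short list even when most of the data are outliers, and that some assumption of this kind is necessary. Their efficient algorithm, like the concurrent one of Raghavendra and Yau~\cite{RY}, needs more. The anti-concentration inequality must have a low-degree sum-of-squares proof.

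Much subsequent work has enlarged the class of distributions with such certificates, both for anti-concentration~\cite{BKRTV} and for moment bounds~\cite{DHPT,Sto}. This leaves a basic question. Is anti-concentration by itself enough for efficient regression, or is some further assumption unavoidable?

Known lower bounds do not settle it. The statistical query bound of~\cite{DKPPS} concerns Gaussian covariates, and it is polynomial for each fixed inlier fraction. Satisfying many linear equations over the reals is $\mathsf{NP}$-hard~\cite{AK,ABSS,GR} (see also~\cite{KM}), and so is computing several classical robust estimators~\cite{Ber}. But these results come with no promise of dimension-free anti-concentration, and producing that promise is the main difficulty. The hardness results for robust subspace recovery~\cite{HM} and robust mean estimation~\cite{HL} rest on small-set expansion hypotheses. So does a recent condition-number barrier for sparse least squares~\cite{LMW}. Bhattiprolu~\cite{Bha} recently proved inapproximability of the $\ell_1\to\ell_2$ distortion of a subspace, a related measure of how well spread its vectors are.

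We show that anti-concentration is not enough, assuming only $\mathsf{NP}\neq\mathsf{RP}$. Our lower bound is tight up to logarithmic factors in the fraction of outliers.

\paragraph{Hardness via verified quantization} Adding Gaussian noise to the covariates of a hard instance makes them anti-concentrated. It also adds an equal amount of noise to the labels, and the statistical guarantee becomes vacuous. We separate these two effects. We construct a linear map that shrinks the hidden solution exponentially, while every other direction either survives the map or is exposed by a separate test. The Gaussian noise is applied after this map.

\subsection{Our Results}

We begin with the model and the assumption on the covariates.

\begin{model}[Regression with Outliers]\label{model}
Let $D$ be a distribution on $\R^d$, let $\|\ell^*\|_2\le1$, and let $\sigma>0$. A \emph{clean} example is $(x,\ip{x,\ell^*}+\zeta)$, where $x\sim D$ and $\zeta\sim\cN(0,\sigma^2)$ are independent. We consider three kinds of $\eps$-corruption.
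\begin{enumerate}
\item \emph{Label corruption.} The examples are i.i.d. Each is a clean example whose label is altered with probability at most $\eps$. The alteration may depend on the example.
\item \emph{Additive corruption.} The examples are i.i.d.\ from a mixture that gives weight at least $1-\eps$ to the clean distribution.
\item \emph{Strong corruption.} An adversary inspects $n$ clean examples and replaces up to $\eps n$ of them.
\end{enumerate}
\end{model}

Our upper bounds hold under strong corruption. Our lower bound holds under each of the two weaker kinds.

\begin{definition}[Regular Distributions]
A mean-zero distribution $D$ on $\R^d$ is \emph{$C$-regular} if $\E xx^\top\preceq 2I$ and, for every unit vector $v$, the variable $\ip{x,v}$ has a density bounded by $C$.
\end{definition}

A $C$-regular distribution is $(3C,\delta)$-anti-concentrated in the sense of~\cite[Definition 5.1]{KKK}, for all $\delta>0$ simultaneously. Its covariance is at least $I/(12C^2)$. The following upper bounds use standard arguments, which we give in Section~\ref{sec:upper}.

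\begin{proposition}[Upper Bounds]\label{prop:upper}
Let $D$ be $C$-regular. Under strong $\eps$-corruption, error $O(C\sigma)$ is attainable with probability $0.99$:
\begin{enumerate}
\item by an inefficient algorithm using $O(d)$ samples, if $\eps\le 1/4$;
\item in time $\mathrm{poly}(d,C)$, if $\eps\le 10^{-5}/C^2$.
\end{enumerate}
\end{proposition}

Our main result says that the gap between these two outlier fractions is inherent.

\begin{theorem}[Hardness of Robust Regression]\label{thm:main}
For every $0<\eps<1/2$ and $M\ge2$ there are $\sigma>0$ and
\[
C=O\big(\eps^{-1/2}\log^6(M/\eps)\big)
\]
with the following property. Suppose a randomized polynomial-time algorithm, for every $C$-regular $D$ and every $\ell^*$, outputs with probability $2/3$ a list containing a vector $\ell$ with $\|\ell-\ell^*\|_2\le M\sigma$, in either one of these settings:
\begin{enumerate}
\item[(a)] label $\eps$-corruption, where $D$ is isotropic and is given to the algorithm;
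\item[(b)] additive $\eps$-corruption.
\end{enumerate}
Then $\mathsf{NP}=\mathsf{RP}$.
\end{theorem}

The running time, the sample size and the list size may be arbitrary polynomials in $d$, with exponents that depend on $\eps$ and $M$. Taking $M=C^K$ locates the threshold.

\begin{corollary}[Computational Breakdown Point]
Assume $\mathsf{NP}\ne\mathsf{RP}$ and fix $K\ge 2$. For all large $C$, error $C^K\sigma$ is attainable in polynomial time on $C$-regular distributions when $\eps\le10^{-5}/C^2$, and is not attainable when $\eps\ge(\log C)^{13}/C^2$.
\end{corollary}

\begin{remark}[List-Decodable Regression]
For a large sample, setting (b) is a special case of the model of~\cite{KKK} with any inlier fraction $\alpha\le1-2\eps$. Under certifiable anti-concentration, their algorithm finds a list of size $O(1/\alpha)$ with error about $\sigma/\alpha$. Take $\eps=0.005$ in Theorem~\ref{thm:main}. Under anti-concentration alone, no polynomial-time algorithm guarantees error $\mathrm{poly}(C)\sigma$, or even $\exp(C^{0.1})\sigma$, although $99\%$ of the examples are inliers.
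\end{remark}

\paragraph{Certifying anti-concentration} The same construction rules out a general method for certifying anti-concentration. This reduction is deterministic.

\begin{theorem}[Hardness of Certification]\label{thm:cert}
For all $0<\eps,\delta<1/2$ there is $C=O\big(\eps^{-1/2}\log^6(1/(\eps\delta))\big)$ such that the following problem is $\mathsf{NP}$-hard. Given a random vector $Y$ as an explicit finite mixture of non-degenerate centered Gaussians, write $Y_v=\ip{Y,v}/\sqrt{\E\ip{Y,v}^2}$, and distinguish between:
\begin{enumerate}
\item there is $v\neq0$ with $\Pr[|Y_v|\le\delta]\ge1-\eps$;
\item for every $v\ne0$, the density of $Y_v$ is at most $C$.
\end{enumerate}
\end{theorem}

In the second case every slab of half-width $\delta$ has mass at most $2C\delta$. Unless $\mathsf{NP}=\mathsf{coNP}$, no efficiently verifiable proof system has short proofs, for all such distributions, of even the bound $1-\eps$.

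\begin{remark}[What Remains Open]
Our hard distributions need not have dimension-free moments of order above two. So the theorems say nothing about covariates that are both anti-concentrated and light-tailed. Also, $C$ grows polylogarithmically with $M$. We do not prove hardness of the noiseless problem for a fixed $C$.
\end{remark}

\section{Overview of our Technique}

We start from a formula with a unique satisfying assignment $a$. We build a Euclidean space $W$, a vector $w^*\in W$ that encodes $a$, and a random linear functional $X$ on $W$ that can be sampled without knowing $a$. With probability $1-\eps/2$ the value $X(w^*)$ is tiny. Thus ``$X(w)\approx0$'' is a linear equation that the hidden solution usually satisfies. We need $X(w)$ to be anti-concentrated for \emph{every} direction $w$ in which the solution could be perturbed.

\paragraph{A test for one claim} From smooth Label Cover we attach to any circuit $\Phi$ a linear space of ``proofs'' $c$. Each proof has a scalar value $z(c)$, and there is a random linear probe $f(c)$. If $\Phi$ is satisfiable, some proof of value $1$ has $f(c)=0$ with probability $1-p$. If not, every proof of value $1$ and bounded norm has $|f(c)|\ge p/2$ with constant probability. The probe has standard deviation of order $\sqrt p$, so after normalization a false proof is exposed at scale $\sqrt p$. Since $p\approx\eps$, this is the source of the threshold $\eps\approx1/C^2$.

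\paragraph{The obstacle} The probe can miss a perturbation of value $0$, such as one that touches only a few coordinates of a proof. A dense Gaussian functional sees all of these. But its value on $w^*$ is unknown to the reduction and becomes label noise of the same size.

\paragraph{Quantizing and verifying} Let $R$ be the vector that we would like to measure with a Gaussian. We spread it out by an isometry $K$ and add new variables, the \emph{digits} $q$, meant to equal a fixed multiple of $\mathrm{sign}(KR)$. For the hidden solution, the remainder $KR-q$ is shorter than $R$ by a constant factor. Subtracting a coarse quantization in a redundant frame is familiar from Kashin representations~\cite{LV}.

For a perturbation there are two possibilities. If it changes few digits, its remainder keeps almost all of its norm, because $KR$ is spread out. If it changes many digits, we want a probe to see this. So we write each digit as the difference between the values of two proofs, one for the claim ``this digit is positive'' and one for ``this digit is negative'', and we fix the sum of the two values. One of the two claims is false. Any change of the digit gives the false claim a nonzero value, which the probe detects.

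\paragraph{Iterating} The new proofs need protection too. We append them to the remainder and repeat. After $L$ rounds the remainder of $w^*$ has norm at most $0.9^L$. Every unit perturbation either has a remainder of norm $1/\mathrm{poly}(L)$ or is seen by the probes. We now apply the Gaussian functional to the last remainder. The label noise is exponentially small in $L$, while the loss in anti-concentration is polynomial in $L$.

\section{Preliminaries}

Throughout, $\eps$, $M$ and all parameters derived from them are constants, and we may take $\eps$ to be rational. As usual, real inputs are given to polynomially many bits. Gaussian variables and matrix square roots can be computed to any such precision.

\subsection{Smooth Label Cover}

An instance consists of a regular graph $(V,E)$, finite alphabets $\Sigma,\Sigma'$, and maps $\pi_{e,v}\colon\Sigma\to\Sigma'$ for each edge $e$ and endpoint $v$. A labeling $\lambda\colon V\to\Sigma$ satisfies $e=\{u,v\}$ if $\pi_{e,u}(\lambda(u))=\pi_{e,v}(\lambda(v))$.

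\begin{fact}[\cite{Khot,GRSW}; see also \cite{BRS}]\label{fact:slc}
For every $\eta>0$ there is an integer $\Gamma$ such that for every $\gamma>0$ the following holds. There is a polynomial-time map from Boolean circuits $\Phi$ to instances with alphabets of constant size such that:
\begin{enumerate}
\item From a satisfying assignment of $\Phi$ one can compute in polynomial time a labeling that satisfies all edges.
\item If $\Phi$ is unsatisfiable, every labeling satisfies at most an $\eta$ fraction of the edges.
\item For each $v$ and distinct $i,i'\in\Sigma$, at most a $\gamma$ fraction of the edges $e$ at $v$ have $\pi_{e,v}(i)=\pi_{e,v}(i')$.
\item Every fiber of every $\pi_{e,v}$ has at most $\Gamma$ elements.
\item A set of $\rho|V|$ vertices spans at least $\rho^2|E|/2$ edges.
\end{enumerate}
\end{fact}

We use that the labeling in the first item is efficiently computable. This holds for the standard construction, in which each step (the PCP theorem, repetition, smoothing) maps witnesses explicitly.

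\subsection{Isolation, codes and spreading}

\begin{fact}[\cite{VV}]\label{fact:vv}
If a randomized polynomial-time algorithm finds, with probability $1/2$, the satisfying assignment of every uniquely satisfiable formula, then $\mathsf{NP}=\mathsf{RP}$.
\end{fact}

We fix a code $\Enc$ over the alphabet $\{\pm1\}$, of polynomial length, that can be encoded and decoded from a $10\%$ fraction of errors in polynomial time. A low-rate Reed--Solomon code concatenated with the Hadamard code will do.

For a vector $y\in\R^m$ indexed by \emph{rows} $h\in[m]$, we write $\|y\|^2=\E_h y_h^2$, with $h$ uniform.

\begin{fact}[Spreading; cf.~\cite{Berger,LLR}]\label{fact:spread}
Let $\R^N$ carry the norm $\|u\|^2=\sum_i u_i^2/n_i$, where the $n_i$ are positive integers. In time $\mathrm{poly}(\sum_i n_i)$ one can construct a rational linear map $K\colon\R^N\to\R^m$ such that, for all $u$ and all $H\subseteq[m]$,
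\[
\|Ku\|=\|u\|,\qquad \E_h|(Ku)_h|\ge\frac{\|u\|}{\sqrt3},\qquad \|\mathbf 1_H Ku\|^2\le\sqrt{3|H|/m}\;\|u\|^2 .
\]
\end{fact}
\begin{proof}
Replace $u_i$ by $n_i$ copies of $u_i/n_i$. Take inner products with all the vectors of a $4$-wise independent family of sign vectors of polynomial size. Then $\E_h(Ku)_h^2=\|u\|^2$ and $\E_h(Ku)_h^4\le3\|u\|^4$. The last two claims follow from H\"older's inequality and Cauchy--Schwarz.
\end{proof}

\section{Linear Proofs and Probes}

In this section, we construct the test for a single claim.

\begin{lemma}[Proof Spaces]\label{lem:gadget}
Fix $0<p<1/2$ and $P\ge1$. Given a circuit $\Phi$, one can construct in polynomial time a Euclidean space $\cB(\Phi)$, a linear functional $z$ on it, and a random linear functional $f$ on it with polynomially many outcomes, such that:
\begin{enumerate}
\item For all $c\in\cB(\Phi)$, we have $z(c)^2\le\|c\|^2$ and $\E f(c)^2\le p\|c\|^2$.
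\item From a satisfying assignment of $\Phi$ one can compute in polynomial time a vector $c$ with $z(c)=1$, $\|c\|^2=2$, $f(c)\in\{0,1\}$ and $\Pr[f(c)=1]=p$.
\item If $\Phi$ is unsatisfiable and $\|c\|\le P|z(c)|$, then $\Pr\big[|f(c)|\ge p|z(c)|/2\big]\ge1/32$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
\[
\beta=\frac p4,\qquad \eta=\frac1{128}\Big(\frac{\beta^2}{16P^2}\Big)^2,\qquad N=\frac{64\,\Gamma^2P^2}{\beta^2},\qquad \gamma=\frac1{64N^2},
\]
where $\Gamma$ is given by Fact~\ref{fact:slc} for this $\eta$. Apply that fact to $\Phi$.

An element of $\cB(\Phi)$ consists of a number $z$ and vectors $c_v\in\R^\Sigma$ for $v\in V$. They must satisfy $\sum_i c_v(i)=z$ for all $v$, and
\begin{equation}\label{eq:consistent}
\sum_{i:\,\pi_{e,u}(i)=k}c_u(i)=\sum_{i:\,\pi_{e,v}(i)=k}c_v(i)\qquad\text{for all }e=\{u,v\}\text{ and }k\in\Sigma'.
\end{equation}
The norm is $\|c\|^2=z^2+\E_v\|c_v\|_2^2$. The probe picks a uniform vertex $v$ and independent Bernoulli$(p)$ variables $\chi_i$, and returns $f(c)=\sum_i\chi_i c_v(i)$.

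The first item holds because $\E f(c)^2=p(1-p)\E_v\|c_v\|_2^2+p^2z^2$. For the second, let $c_v$ be the indicator of the label of $v$ in a labeling that satisfies all edges.

For the third item we may assume $z=1$. Let $V'$ be the set of vertices with $\|c_v\|_2\le2P$ and $\|c_v\|_\infty>\beta$. We claim that $|V'|\le|V|/4$. The decoding argument that shows this follows~\cite{GRSW,BRS}.

Suppose that $|V'|>|V|/4$, so that $V'$ spans at least a $1/32$ fraction of the edges. For $v\in V'$ define
\[
A_v=\{i:|c_v(i)|\ge\beta/(4\Gamma)\},\qquad B_v=\{i:|c_v(i)|\ge\beta/2\}.
\]
Then $|A_v|\le N$ and $1\le|B_v|\le16P^2/\beta^2$. By smoothness and regularity, at most a $\gamma N^2=1/64$ fraction of the edges have an endpoint $v\in V'$ for which $\pi_{e,v}$ is not injective on $A_v$. Consider any other edge $e=\{u,v\}$ inside $V'$. At least a $1/64$ fraction of all edges are of this kind.

Take $i$ with $|c_u(i)|>\beta$, and let $k=\pi_{e,u}(i)$. No other label in the fiber of $k$ belongs to $A_u$. So the left side of \eqref{eq:consistent} exceeds $3\beta/4$ in absolute value. On the right side, at most one label belongs to $A_v$, and the others contribute at most $\beta/4$ in total. Hence some $i'\in B_v$ has $\pi_{e,v}(i')=k$.

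Now label each $v\in V'$ by a uniform element of $B_v$. In expectation this satisfies at least a $\frac1{64}(\beta^2/16P^2)^2=2\eta$ fraction of the edges. This contradiction proves the claim.

By Markov's inequality, at most a quarter of the vertices have $\|c_v\|_2>2P$. So at least half of the vertices have $\|c_v\|_\infty\le\beta$. For each of these, Lemma~\ref{lem:smallball} gives $f(c)\ge p/2$ with probability at least $1/16$.
\end{proof}

\section{Hardness of Robust Regression}

In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:cert}. For a positive integer $L$, set
\begin{gather*}
T=1536L^3,\qquad p=\frac{\eps}{2LT},\qquad P=80L^3,\qquad \tau=\frac{\sqrt\eps}{7\cdot10^4L^5},\\
r_j=0.9^j,\qquad \lambda_j=\frac{r_{j-1}}2,\qquad \sigma=\frac{16\,r_L}{\eps^2}.
\end{gather*}
Let $L$ be the least positive integer for which
\begin{equation}\label{eq:L}
2M\sigma/\tau\le1/10 .
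\end{equation}
Then $L=O(\log(M/\eps))$. We put $C=3\sqrt L/\tau$, which is $O(\eps^{-1/2}\log^6(M/\eps))$. All proof spaces below use these values of $p$ and $P$.

\subsection{The construction}

Let $\varphi$ be a Boolean formula. We build levels $j=1,\dots,L$ in order. Level $j$ has rows $h\in[m_j]$, and each row has two proof spaces $\cB_{j,h,b}$, for $b\in\{\pm1\}$. A \emph{level vector} $c_j=(c_{j,h,b})_{h,b}$ has norm $\|c_j\|^2=\E_h\sum_b\|c_{j,h,b}\|^2$. Its \emph{digits} are
\[
q_j(h)=z(c_{j,h,+1})-z(c_{j,h,-1}),\qquad\text{so that}\qquad\|q_j\|^2\le2\|c_j\|^2 .
\]
The \emph{remainders} are the linear functions of $(c_1,\dots,c_j)$ given by $R_0=0$ and
\[
R_j=\big(K_jR_{j-1}-q_j,\ \tfrac12c_j\big),\qquad \|R_j\|^2=\|K_jR_{j-1}-q_j\|^2+\tfrac14\|c_j\|^2 .
\]
Here $K_1=0$, and $m_1$ is the length of the encoding of an assignment. For $j\ge2$, $K_j$ is the map of Fact~\ref{fact:spread} for the coordinate space containing $R_{j-1}$, and $m_j$ is its number of rows.

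It remains to specify the proof spaces. At the same time we define \emph{honest} level vectors $c_j(a)$, for each satisfying assignment $a$ of $\varphi$. Given the earlier levels, do the following.
\begin{enumerate}
\item Let $s_1(a)=\Enc(a)$. For $j\ge2$, let $s_j(a)\in\{\pm1\}^{m_j}$ be the sign vector of $K_jR_{j-1}(a)$, where $R_{j-1}(a)$ is the remainder of the honest vectors. Zero entries get sign $+1$.
\item Let $\Phi_{j,h,b}$ be a circuit that accepts $a$ exactly when $a$ satisfies $\varphi$ and $s_j(a)_h=b$. Let $\cB_{j,h,b}=\cB(\Phi_{j,h,b})$.
\item For $b=s_j(a)_h$, let $c_{j,h,b}(a)$ be $\lambda_j$ times the vector that Lemma~\ref{lem:gadget} computes from $a$. For the other sign, let $c_{j,h,b}(a)=0$.
\end{enumerate}
By induction on $j$, the map $a\mapsto s_j(a)$ is computable in polynomial time. So each $\Phi_{j,h,b}$ has polynomial size and can be written down without knowing any satisfying assignment. Since $L$ is a constant, the whole construction takes polynomial time.

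Let $W$ be the space of tuples $w=(c_1,\dots,c_L)$ for which there is a number $t=t(w)$ with
\begin{equation}\label{eq:sum}
z(c_{j,h,+1})+z(c_{j,h,-1})=\lambda_j\,t\qquad\text{for all }j,h .
\end{equation}
Its norm is $\|w\|^2=\sum_j\|c_j\|^2$. Let $W_0=\{w\in W:t(w)=0\}$. The honest tuple $w(a)$ lies in $W$ and has $t=1$.

\paragraph{The random functional} For each level $j$ and each $i\in[T]$, independently pick a uniform row $h$, a uniform sign $b$, and a probe $f$ of $\cB_{j,h,b}$. Set $f_{j,i}(w)=f(c_{j,h,b})$. Let $G$ be an independent centered Gaussian linear functional on $W$ with
\[
\E G(w)^2=\|R_L(w)\|^2+r_L^2\|w\|^2 .
\]
With further independent standard Gaussians $g_{j,i}$, define
\begin{equation}\label{eq:X}
X(w)=G(w)+\frac1{\sqrt{pT}}\sum_{j=1}^L\sum_{i=1}^Tg_{j,i}\,f_{j,i}(w),\qquad Q(w)=\E X(w)^2 .
\end{equation}
The law of $X$ is a mixture of polynomially many centered Gaussians. Its parameters are rational and computable in polynomial time.

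\subsection{Analysis}

We first check that honest tuples are almost annihilated by $X$.

\begin{lemma}\label{lem:honest}
If $a$ satisfies $\varphi$, then $\|w(a)\|^2\le3$, $Q(w(a))\ge1/8$, and
\[
\Pr\big[|X(w(a))|\le\eps\sigma/4\big]\ge1-\eps/2 .
\]
\end{lemma}
\begin{proof}
The honest digits are $q_j=\lambda_js_j(a)$, and $\|c_j(a)\|^2=2\lambda_j^2=r_{j-1}^2/2$. Summing over $j$ gives $\|w(a)\|^2\le1/(2\cdot0.19)\le3$. The probes of level $1$ alone contribute $\lambda_1^2/2=1/8$ to $Q(w(a))$.

We show by induction that $\|R_j(a)\|\le r_j$. First, $\|R_1(a)\|^2=1/4+1/8\le r_1^2$. For $j\ge2$, write $r=r_{j-1}$ and $\rho=\|R_{j-1}(a)\|\le r$. By Fact~\ref{fact:spread},
\[
\|K_jR_{j-1}(a)-q_j\|^2\le\rho^2-\frac{r\rho}{\sqrt3}+\frac{r^2}4\le0.68\,r^2 .
\]
The last step holds because the middle expression is convex in $\rho$, so it suffices to check $\rho=0$ and $\rho=r$. Hence $\|R_j(a)\|^2\le(0.68+0.125)r^2\le r_j^2$.

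It follows that $\E G(w(a))^2\le4r_L^2$. By Chebyshev's inequality, $|G(w(a))|>\eps\sigma/4$ with probability at most $\eps^2/4$. Each $f_{j,i}(w(a))$ is nonzero with probability $p/2$. So all of them vanish except with probability at most $LTp/2=\eps/4$.
\end{proof}

The next lemma is the heart of the proof. It shows that $X$ is anti-concentrated in every relevant direction.

\begin{lemma}\label{lem:anti}
Let $w\in W$ with $\|w\|=1$. Suppose that either $\varphi$ is unsatisfiable, or $\varphi$ is uniquely satisfiable and $w\in W_0$. Then $X(w)$ has density at most $1/\tau$, and $\tau^2/4\le Q(w)\le4L$.
\end{lemma}
\begin{proof}
We begin with the upper bound on $Q$. Since $\|q_j\|^2+\|c_j\|^2/4\le\frac94\|c_j\|^2$, we have $\|R_j\|\le\|R_{j-1}\|+\frac32\|c_j\|$. Thus $\|R_L\|^2\le9L/4$. By Lemma~\ref{lem:gadget}, $\E f_{j,i}(w)^2\le p\|c_j\|^2/2$. Therefore $Q(w)\le9L/4+1+1/2\le4L$.

Given the probes, $X(w)$ is a centered Gaussian with variance
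\[
S^2=\|R_L\|^2+r_L^2+\frac1{pT}\sum_{j,i}f_{j,i}(w)^2 .
\]
We will show that
\begin{equation}\label{eq:S}
\Pr[S<\tau]\le e^{-L}.
\end{equation}
This gives $Q(w)\ge\tau^2/4$. Since $S\ge r_L\ge e^{-L}$ always, it also bounds the density by $(1/\tau+1)/\sqrt{2\pi}\le1/\tau$.

Set $\kappa=1/(12L^2)$ and $\theta=1/(8L^{3/2})$. Call a row $h$ of level $j$ \emph{heavy} if $|q_j(h)|>\theta$.

\medskip\noindent\emph{Case 1: at every level, at most a $\kappa$ fraction of the rows are heavy.}
Let $j\ge2$. By Fact~\ref{fact:spread}, the heavy rows carry at most a $\sqrt{3\kappa}=1/(2L)$ fraction of $\|K_jR_{j-1}\|^2$. Restricting to the other rows gives
\[
\|R_j\|\ge\|K_jR_{j-1}-q_j\|\ge\Big(1-\frac1{2L}\Big)\|R_{j-1}\|-\theta .
\]
Some level $j_0$ has $\|c_{j_0}\|\ge1/\sqrt L$, and then $\|R_{j_0}\|\ge1/(2\sqrt L)$. Iterate the inequality from that level, using $(1-\frac1{2L})^L\ge\frac12$. We obtain
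\[
S\ge\|R_L\|\ge\frac1{4\sqrt L}-L\theta=\frac1{8\sqrt L}\ge\tau .
\]

\noindent\emph{Case 2: at some level $j$, more than a $\kappa$ fraction of the rows are heavy.}
Every row $h$ has a sign $b$ such that
\[
\Phi_{j,h,b}\text{ is unsatisfiable}\qquad\text{and}\qquad|z(c_{j,h,b})|\ge|q_j(h)|/2 .
\]
Indeed, if $\varphi$ is unsatisfiable then both circuits are, and we take the value of larger magnitude. If $\varphi$ is uniquely satisfiable then one of the two circuits is unsatisfiable. In that case $t(w)=0$, so by \eqref{eq:sum} both values have magnitude $|q_j(h)|/2$.

By Markov's inequality, at most a $\kappa/2$ fraction of the rows have $\sum_b\|c_{j,h,b}\|^2>2/\kappa$. So at least a $\kappa/2$ fraction of the rows contain a proof $c$ for an unsatisfiable circuit with
\[
|z(c)|\ge\theta/2\qquad\text{and}\qquad\|c\|\le\sqrt{2/\kappa}\le5L\le P|z(c)| .
\]
By Lemma~\ref{lem:gadget}, each probe of level $j$ satisfies $|f_{j,i}(w)|\ge p\theta/4$ with probability at least
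\[
\frac\kappa2\cdot\frac12\cdot\frac1{32}=\frac LT .
\]
The $T$ probes are independent, so one of them does so except with probability $e^{-L}$. When that happens,
\[
S\ge\frac\theta4\sqrt{\frac pT}=\frac{\sqrt\eps}{32\sqrt2\,TL^2}\ge\tau .
\]
This proves \eqref{eq:S} in both cases.
\end{proof}

The value $X(w(a))$ is small, but it is correlated with the covariates. The following lemma lets us turn it into independent Gaussian noise.

\begin{lemma}\label{lem:flood}
If $|\mu|\le\eps\sigma/4$, then the density of $\cN(\mu,(1+\eps/4)\sigma^2)$ is everywhere at least $1-\eps/4$ times the density of $\cN(0,\sigma^2)$.
\end{lemma}
\begin{proof}
Let $s^2=(1+\eps/4)\sigma^2$. Minimizing the quadratic in the exponent shows that the ratio of the densities is at least
\[
\frac\sigma s\exp\Big(-\frac{\mu^2}{2(s^2-\sigma^2)}\Big)\ge e^{-\eps/8}\cdot e^{-\eps/8}\ge1-\frac\eps4 .\qedhere
\]
\end{proof}

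\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi$ have the unique satisfying assignment $a$, and write $w^*=w(a)$. By Fact~\ref{fact:vv} it suffices to find $a$.

\medskip\noindent\emph{The instance.}
Compute the point $w_0$ of least norm in $\{w\in W:t(w)=1\}$, and let $\ell^*=w^*-w_0\in W_0$. If $W_0=\{0\}$, then $w_0=w^*$ and we read $a$ from its first digits. Otherwise, $Q$ is positive definite on $W_0$. Choose a basis that is orthonormal for $Q$. This identifies $W_0$ with $\R^d$ so that $\|w\|_2^2=Q(w)$.

To generate an example, draw $X$ and an independent $\xi\sim\cN(0,(1+\eps/4)\sigma^2)$. Output $(x,y)$, where
\[
\ip{x,w}=X(w)\ \text{ for all }w\in W_0,\qquad y=-X(w_0)+\xi .
\]
This does not use $a$. Moreover,
\begin{equation}\label{eq:res}
y-\ip{x,\ell^*}=\xi-X(w^*).
\end{equation}

\noindent\emph{The covariates.}
The law $D$ of $x$ is explicit, has mean zero, and is isotropic. If $\|w\|_2=1$, then $\|w\|\ge1/(2\sqrt L)$ by Lemma~\ref{lem:anti}. By the same lemma, $\ip{x,w}$ then has density at most $2\sqrt L/\tau$. So $D$ is $C$-regular.

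Let $\cE$ be the event $|X(w^*)|\le\eps\sigma/4$, and let $D'$ be the law of $x$ given $\cE$. By Lemma~\ref{lem:honest}, $\Pr[\cE]\ge1-\eps/2\ge3/4$. Conditioning on $\cE$ therefore multiplies densities and second moments by at most $4/3$. It also preserves the symmetry $X\mapsto-X$. So $D'$ is $C$-regular as well.

\medskip\noindent\emph{The outliers.}
By Lemma~\ref{lem:flood}, we can couple the example with a coin $Z$ and a variable $\zeta\sim\cN(0,\sigma^2)$ so that the following hold:
\begin{itemize}
\item $X$, $Z$ and $\zeta$ are independent, and $\Pr[Z=1]=1-\eps/4$;
\item the residual \eqref{eq:res} equals $\zeta$ whenever $\cE$ occurs and $Z=1$.
\end{itemize}
The event $\cE\cap\{Z=1\}$ has probability at least $1-\eps$. On this event $y=\ip{x,\ell^*}+\zeta$, so the examples are label $\eps$-corruptions of clean examples for $D$. Conditioned on this event, $(x,y)$ is a clean example for $D'$. So the examples are also additive $\eps$-corruptions of clean examples for $D'$. Thus the one instance is valid for both (a) and (b).

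Finally, $\|\ell^*\|\le\|w^*\|\le\sqrt3$, so $\|\ell^*\|_2\le4\sqrt L$. Dividing all labels by $4\sqrt L$ gives a regressor of norm at most $1$. It divides the noise level and the error by the same factor. The noise level in the statement of the theorem is this rescaled one, and below we undo the rescaling.

\medskip\noindent\emph{Decoding.}
Run the assumed algorithm. With probability $2/3$ its list contains $\ell$ with $\|\ell-\ell^*\|_2\le M\sigma$. By Lemma~\ref{lem:anti} and \eqref{eq:L},
\[
\|(w_0+\ell)-w^*\|=\|\ell-\ell^*\|\le2M\sigma/\tau\le1/10 .
\]
So the level-$1$ digits of $w_0+\ell$ are within $\sqrt2/10$ of the level-$1$ digits of $w^*$, which are $\frac12\Enc(a)$. Their signs disagree with $\Enc(a)$ on at most an $8\%$ fraction of the rows, and decoding gives $a$. We do this for every vector in the list and test each result against $\varphi$.
\end{proof}

\subsection{Hardness of certifying anti-concentration}

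\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Apply the construction to an arbitrary formula $\varphi$, with $M=1/\delta$. Then $\sigma\le\delta$ by \eqref{eq:L}. If $W=\{0\}$, then $\varphi$ is unsatisfiable and we output $\cN(0,1)$. Otherwise let $Y$ represent $X$ in a rational basis of the whole space $W$. It is an explicit mixture of centered Gaussians, which are non-degenerate because $\E G(w)^2\ge r_L^2\|w\|^2$.

Suppose $\varphi$ has a satisfying assignment $a$, unique or not, and take $v=w(a)$. By Lemma~\ref{lem:honest}, with probability at least $1-\eps/2$ we have $|Y_v|\le\sqrt8\,\eps\sigma/4\le\delta$.

Suppose $\varphi$ is unsatisfiable. Then Lemma~\ref{lem:anti} applies to every unit vector of $W$. So every $Y_v$ has density at most $2\sqrt L/\tau\le C$.
\end{proof}

\section{Matching Upper Bounds}\label{sec:upper}

In this section, we prove Proposition~\ref{prop:upper}. The efficient algorithm combines covariate filtering, as in~\cite{PJL}, with least absolute deviations, analyzed as in~\cite{CT,DMT}. We use that slabs in $\R^d$ have VC dimension $O(d)$. Hence, for $n$ at least a large multiple of $d$, the empirical and true masses of every slab under the clean sample differ by at most $0.04$ with probability $0.999$.

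\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For the first item, output any $\ell$ whose residual is at most $3\sigma$ in absolute value on at least $0.7n$ examples. With high probability, at least $0.74n$ examples are uncorrupted and have $|\zeta|\le3\sigma$. So $\ell^*$ qualifies. Any $\ell$ that qualifies has $|\ip{x,\ell-\ell^*}|\le6\sigma$ on at least $0.44n$ clean covariates. Thus $0.4\le12C\sigma/\|\ell-\ell^*\|_2$, that is, $\|\ell-\ell^*\|_2\le30C\sigma$.

For the second item, let $\eps_0=10^{-5}/C^2$. Since $C^2\ge1/24$, we have $\eps_0<10^{-3}$. Let $I$ be the set of uncorrupted examples with $\|x_i\|_2^2\le2d/\eps_0$. For $n=\mathrm{poly}(d,C)$, the following hold with probability $0.99$, by the scalar and matrix Chernoff bounds and the VC bound:
\begin{itemize}
\item $|I|\ge(1-3\eps_0)n$, \ $\sum_{i\in I}x_ix_i^\top\preceq3nI_d$, \ and \ $\sum_{i\in I}|\zeta_i|\le\sigma n$;
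\item for every unit $v$, at least $n/2$ clean covariates have $|\ip{x_i,v}|\ge1/(8C)$.
\end{itemize}
By semidefinite programming, find weights $\omega\in[0,1]^n$ with $\sum_i\omega_i\ge(1-3\eps_0)n$ and $\sum_i\omega_ix_ix_i^\top\preceq3nI_d$. The indicator of $I$ is feasible. Output the $\ell$ that minimizes $\sum_i\omega_i|y_i-\ip{x_i,\ell}|$.

Let $v=\ell-\ell^*$. Comparing the objective at $\ell$ and at $\ell^*$ gives
\[
\sum_{i\in I}\omega_i|\ip{x_i,v}|-\sum_{i\notin I}\omega_i|\ip{x_i,v}|\le2\sum_{i\in I}|\zeta_i|\le2\sigma n .
\]
The first sum is at least $(\frac12-6\eps_0)\,n\|v\|_2/(8C)\ge n\|v\|_2/(17C)$. By Cauchy--Schwarz, the second is at most $3\sqrt{\eps_0}\,n\|v\|_2\le n\|v\|_2/(100C)$. Hence $\|v\|_2\le42C\sigma$.
\end{proof}

\appendix
\section{A Lower Bound for Sparse Random Sums}

\begin{lemma}\label{lem:smallball}
Let $\sum_ic_i=1$ and $\max_i|c_i|\le p/4$. Let $\chi_i$ be independent Bernoulli$(p)$ variables. Then $\Pr[\sum_i\chi_ic_i\ge p/2]\ge1/16$.
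\end{lemma}
\begin{proof}
Let $Z=\sum_ic_i(\chi_i-p)$ and $s^2=\E Z^2$. We must bound $\Pr[Z\ge-p/2]$ from below. If $s\le p/4$, Chebyshev's inequality gives $3/4$.

Suppose $s>p/4$. Each summand of $Z$ is at most $p/4$ in absolute value, so
\[
\E Z^4\le3s^4+(p/4)^2s^2\le4s^4 .
\]
By H\"older's inequality, $\E|Z|\ge s^3/\sqrt{\E Z^4}\ge s/2$. Since $\E Z=0$, this gives $\E\max(Z,0)\ge s/4$. By Cauchy--Schwarz, $\Pr[Z>0]\ge(s/4)^2/s^2=1/16$.
\end{proof}

\end{document}
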